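\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title[The critical index for triangular Walsh-Fourier series]{The critical index for almost everywhere summability of triangular Walsh-Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017 G\'at showed that the Fej\'er means of the triangular partial sums of the double Walsh-Fourier series of every integrable function converge almost everywhere. We prove that the $(C,\alpha)$ means have this property if and only if $\alpha>\log_2(3/2)$, and that at the critical order the sharp class of convergence is $L\log^+L$. The same holds in each dimension $d\ge 3$ with a critical index $\alpha_d>1$. Thus G\'at's theorem fails in every dimension above two. We also determine when the maximal operator maps the dyadic Hardy space $H^p$ to $L^p$, $0<p\le1$.
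\end{abstract}

\maketitle

\section{introduction}

In 1944 Herriot \cite{her} obtained the almost everywhere summability of triangular sums of double trigonometric Fourier series of integrable functions. For that system any positive order of summation is now known to suffice, in any dimension (see \cite{wsur}), and for $f\in L^p$, $p>1$, the sums themselves converge a.e.\ by a theorem of Fefferman \cite{fef}. The Walsh system behaves differently. In 1987 Harris \cite{har} found functions in $L^p$, for any $p<2$, whose triangular Walsh-Fourier sums diverge a.e. Nevertheless, G\'at \cite{gat} proved that in two dimensions the Fej\'er means of these sums converge a.e.\ for all $f\in L^1$. This leaves the question of how much averaging is really needed, and we answer it here.

We first fix the notation; see \cite{sws} for background. Let $I=[0,1)$, let $x=\sum_{j\ge0}x_j2^{-j-1}$ and $n=\sum_{j\ge0}n_j2^j$ be binary expansions, and let $+$ on $I$ be the dyadic addition. The Rademacher and Walsh-Paley functions are $r_j(x)=(-1)^{x_j}$ and $\omega_n=\prod_jr_j^{n_j}$. Throughout, $d\ge2$. For $x=(x^1,\dots,x^d)\in I^d$ and $k\in\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$, put
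\[
\omega_k(x)=\prod_{i=1}^d\omega_{k^i}(x^i),\qquad |k|_1=k^1+\dots+k^d,\qquad \hat f(k)=\int_{I^d}f\omega_k .
\]
A cube of rank $s$ is a dyadic cube of side $2^{-s}$. These cubes generate the $\sigma$-algebra $\mathcal A_s$, with conditional expectation $E_s$. We write $I_s^d=[0,2^{-s})^d$ and $J_s=I_s^d\setminus I_{s+1}^d$. The Hardy space $H^p$ consists of the $(\mathcal A_s)$-martingales whose maximal function is in $L^p$. Positive constants $c,C$ may depend on $d,\alpha,p$, and $\asymp$ means a two-sided estimate with such constants.

Let $A_n^\alpha=\binom{n+\alpha}{n}$. The triangular partial sums and their $(C,\alpha)$ means, $\alpha>0$, are given by
\[
P_jf=\sum_{|k|_1=j}\hat f(k)\omega_k,\qquad S_l^{\bigtriangleup}f=\sum_{j<l}P_jf,\qquad
\sigma_n^\alpha f=\frac1{A_{n-1}^\alpha}\sum_{l=0}^{n-1}A_{n-1-l}^{\alpha-1}S_l^{\bigtriangleup}f .
\]
Put $\sigma_*^\alpha f=\sup_{n\ge1}|\sigma_n^\alpha f|$.

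The earlier results known to us concern $d=2$ and $\alpha=1$. Goginava and Weisz \cite{gw} proved $\sigma^1_{2^n}f\to f$ a.e.\ for $f\in L^1$, and showed that the maximal operator of this subsequence maps $H^p$ to $L^p$ for $p>1/2$. G\'at and Goginava \cite{gg} proved that the individual operators $\sigma_n^1:H^p\to L^p$ are uniformly bounded for $p>4/5$. The weak type $(L^1,L^1)$ of $\sigma_*^1$, and with it the convergence of the full sequence, is due to G\'at \cite{gat}. For cubical Walsh sums, every $\alpha>0$ works in every dimension (Goginava \cite{gog}).

Triangular sums turn out to have a positive critical index. Let
\[
G_N(x)=\max_{n}\Bigl|\sum_{k\in\{0,\dots,2^N-1\}^d,\ |k|_1=n}\omega_k(x)\Bigr|,
\]
and for $0<p\le1$ let
\[
\lambda_d(p)=\lim_{N\to\infty}\Bigl(\int_{I^d}G_N^p\Bigr)^{1/N},\qquad
\alpha_d(p)=d\Bigl(\frac1p-1\Bigr)+\frac{\log_2\lambda_d(p)}p .
\]
The limit exists by Lemma \ref{main} below. We abbreviate $\lambda_d=\lambda_d(1)$ and $\alpha_d=\alpha_d(1)=\log_2\lambda_d$. Our main results are the following two theorems.

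\begin{thm}\label{T1}
Let $d\ge2$ and $\alpha>0$.
\begin{enumerate}
\item[(a)] If $\alpha>\alpha_d$, then $\sigma_*^\alpha$ is of weak type $(L^1,L^1)$, and $\sigma_n^\alpha f\to f$ a.e.\ for every $f\in L^1(I^d)$.
\item[(b)] If $\alpha=\alpha_d$, then $\sigma_n^\alpha f\to f$ a.e.\ for every $f\in L\log^+L(I^d)$.
\item[(c)] Let $\alpha\le\alpha_d$, and let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing with $\psi(t)=o(\log t)$ as $t\to\infty$. Then there is an $f$ with $\int_{I^d}|f|\psi(|f|)<\infty$ and $\limsup_n|\sigma_n^\alpha f|=\infty$ a.e.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
We have $\alpha_2=\log_2(3/2)=0.5849\ldots$ and $1<\alpha_3\le\alpha_4\le\cdots$. Moreover, with an absolute constant $c_0>0$,
\[
\alpha_d=d\log_2\frac{1+\sqrt3}2-1+O(e^{-c_0d})\qquad(d\to\infty).
\]
\end{thm}

\begin{cor}
The relation $\sigma_n^\alpha f\to f$ a.e.\ holds for all $f\in L^1(I^2)$ if and only if $\alpha>\log_2(3/2)$. For each $d\ge3$ there is an $f\in L^1(I^d)$ whose triangular Fej\'er means diverge a.e.
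\end{cor}

The same estimates give the exact range in the scale of Hardy spaces.

\begin{thm}\label{T3}
Let $0<p\le1$ and $\alpha>0$. Then $\sigma_*^\alpha:H^p\to L^p$ is bounded if and only if $\alpha>\alpha_d(p)$. For $d=2$ this condition is equivalent to
\begin{equation}\label{series}
\sum_{L=1}^\infty\frac{1^p+3^p+\dots+(2^L-1)^p}{2^{(\alpha+2)pL}}<\frac12 .
\end{equation}
\end{thm}

For $1<p\le2$ we show that $\sigma_*^\alpha$ is bounded on $L^p$ if $\alpha>(2/p-1)\alpha_d$ (Corollary \ref{weak}). We do not claim that this last condition is necessary, and we have no closed formula for $\alpha_d$ when $d\ge3$.

The behaviour at the critical index rests on the next lemma, which says that $\lambda_d^{-N}G_N$ is a martingale up to constant factors.

\begin{lem}\label{main}
For $0<p\le1$ the limit $\lambda_d(p)$ exists, and
\[
E_s(G_N^p)\asymp\lambda_d(p)^{N-s}G_s^p\qquad(0\le s\le N).
\]
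\end{lem}

For $d=2$, a quantity closely related to $\int G_N$ is the starting point of \cite{gat}. It is bounded there by a fourth moment count \cite[Lemma 2.1]{gat}, whereas we compute $\int G_N$ exactly. As in \cite{gat}, weak type is deduced from quasi-locality. Several other devices are borrowed. Digit-by-digit recursions over carries are familiar from the linear cryptanalysis of modular addition (e.g.\ \cite{max}). The splitting of the multiplier is the usual one from Bochner-Riesz theory. Splitting a function according to its height is standard for lacunary maximal operators (cf.\ \cite{stw}). The role of the point $2\pi/3$ in Lemma \ref{large} goes back to Gelfond \cite{gel}, and the random construction in the proof of Theorem \ref{T1}(c) is Stein's \cite{ste}.

\section{lemmas and proofs}

For a power series $X$, let $[z^n]X$ be its $n$th coefficient, $\|X\|=\sup_n|[z^n]X|$ and $\|X\|_{\ell^1}=\sum_n|[z^n]X|$. Let $\nu_j(x)=x_j^1+\dots+x_j^d$ (an ordinary sum). The $\nu_j$ are independent and binomially distributed. For $s\le N$ put
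\[
F_{s,N}(z)=\prod_{j=s}^{N-1}\bigl(1+z^{2^{j-s}}\bigr)^{d-\nu_j(x)}\bigl(1-z^{2^{j-s}}\bigr)^{\nu_j(x)},\qquad G_{s,N}(x)=\|F_{s,N}\|,
\]
and $F_N=F_{0,N}$. Multiplying out gives
\[
F_N(z)=\sum_{k\in\{0,\dots,2^N-1\}^d}\omega_k(x)z^{|k|_1}=F_s(z)F_{s,N}(z^{2^s}).
\]
Thus $G_N=\|F_N\|$. The function $G_{s,N}$ is $G_{N-s}$ with the digits shifted by $s$ places, and is independent of $\mathcal A_s$. Statements about $G_N$ will be applied to $G_{s,N}$ through this shift.

Let $X,Y$ be polynomials with $\deg X<L2^s$. Then
\begin{equation}\label{up}
\|X(z)Y(z^{2^s})\|\le L\|X\|\|Y\|,\quad\text{with equality if }L=1.
\end{equation}
If, in addition, $Y(0)=1$ and the first $L$ coefficients of $Y$ have modulus at most $M$, then multiplication by the power series $1/Y(z^{2^s})$ shows that
\begin{equation}\label{down}
\|X\|\le C_{L,M}\max_{n<L2^s}\bigl|[z^n]X(z)Y(z^{2^s})\bigr|.
\end{equation}
The coefficients of $F_{s,N}$ are dominated by those of $(1-z)^{-d}$, and $\deg F_s=d(2^s-1)$. Hence
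\begin{equation}\label{sub}
cG_s\le G_N\le d\,G_sG_{s,N},\qquad 1\le G_N\le2^{dN}.
\end{equation}
A suitable block of digits allows us to reverse the product estimate in \eqref{sub}.

\begin{lem}\label{sep}
Let $l=s+d-1<N$ and $\nu_s(x)=\dots=\nu_{l-1}(x)=1$. Let $x'$ arise from $x$ by changing all the digits $x_l^1,\dots,x_l^d$. Then
\[
G_N(x)+G_N(x')\ge cG_s(x)G_{l,N}(x).
\]
\end{lem}

\begin{proof}
We have $F_{s,l}(z)=(1-z^{2^{d-1}})^{d-1}\Pi(z)$, where
\[
\Pi(z)=\prod_{j=0}^{d-2}\frac{1-z^{2^j}}{1-z}
\]
is a polynomial of degree $2^{d-1}-d$. So $X(z)=F_s(z)\Pi(z^{2^s})$ has degree less than $2^l$, and $\|X\|\ge cG_s(x)$ by \eqref{down}. Let $Y$ be $F_{l,N}$ at the point $x$. At $x'$ this polynomial is $Y(-z)$. The equality case of \eqref{up} gives
\[
G_N(x)=\|X\|\,\|(1-z)^{d-1}Y\|,\qquad G_N(x')=\|X\|\,\|(1+z)^{d-1}Y\|.
\]
As $(1-z)^{d-1}$ and $(1+z)^{d-1}$ are coprime, B\'ezout's identity yields $\|Y\|\le C\|(1-z)^{d-1}Y\|+C\|(1+z)^{d-1}Y\|$.
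\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Put $\gamma_N=\int G_N^p$. By \eqref{sub}, $E_s(G_N^p)\le C\gamma_{N-s}G_s^p$. Suppose $N\ge s+d$. In any cube of rank $s$, the points satisfying the condition of Lemma \ref{sep} have relative measure $(d2^{-d})^{d-1}$, and their set is invariant under $x\mapsto x'$. Therefore
\[
E_s(G_N^p)\ge c\gamma_{N-s-d+1}G_s^p\ge c\gamma_{N-s}G_s^p .
\]
For $N<s+d$ the final bound follows from \eqref{sub}. Integrating, we get $c\gamma_s\gamma_t\le\gamma_{s+t}\le C\gamma_s\gamma_t$. Fekete's lemma, applied to $C\gamma_N$ and to $c\gamma_N$, shows that the limit exists and that $c\gamma_N\le\lambda_d(p)^N\le C\gamma_N$.
\end{proof}

The next three lemmas evaluate or estimate $\lambda_d$. Call the polynomials
\[
\sum_{i=0}^{d-1}\bigl([z^{n+i2^N}]F_N\bigr)z^i\qquad(0\le n<2^N)
\]
the \emph{components} of $F_N$. Their largest norm is $G_N$. Each component $X$ of $F_N$ has two \emph{children} $X',X''$, defined by
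\[
X(z)(1+z)^{d-\nu_N}(1-z)^{\nu_N}=X'(z^2)+zX''(z^2).
\]
These children are exactly the components of $F_{N+1}$. The only component of $F_0$ is $1$.

\begin{lem}\label{two}
Let $d=2$. Then $\int G_N=(3/2)^N$. For $0<p\le1$, the inequality $\alpha>\alpha_2(p)$ is equivalent to \eqref{series}.
\end{lem}

\begin{proof}
Attach to $X=q_0+q_1z$ the pair $(u,v)=(|X(1)|,|X(-1)|)$. Then $\{2|q_0|,2|q_1|\}=\{u+v,|u-v|\}$, so $\|X\|=(u+v)/2$. For $\nu_N=0$ the children are $q_0+(q_0+2q_1)z$ and $2q_0+q_1+q_1z$. For $\nu_N=1$ they are $q_0(1-z)$ and $q_1(1-z)$. The case $\nu_N=2$ reduces to the first one by $z\mapsto-z$. Thus for $\nu_N=0,1,2$ the children have the pairs
\[
(2u,|u\pm v|),\qquad(0,|u\pm v|),\qquad(2v,|u\pm v|),
\]
respectively. The plus sign gives a pair that is at least as large in both coordinates, and this pair is monotone in $(u,v)$. By induction one component dominates all the others. Hence $G_N=(u_N+v_N)/2$, where $(u_0,v_0)=(1,1)$ and the steps are
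\begin{equation}\label{chain}
(u,v)\mapsto(2u,u+v),\quad(0,u+v),\quad(2v,u+v),
\end{equation}
taken independently with probabilities $\frac14,\frac12,\frac14$. One step multiplies the mean of $u+v$ by $3/2$. This proves the first assertion.

Let $\beta_N$ be the mean of $(u_N+v_N)^p$ when \eqref{chain} starts from $(0,1)$. The point $(2,1)$ is reached from $(0,1)$ with probability $1/4$, so monotonicity gives $\beta_N\le2^p\int G_N^p\le4\beta_{N+1}$. Thus $\beta_N\asymp\lambda_2(p)^N$.

Consider the $2^L$ sequences of $L$ steps that avoid the middle step. For them $u_L+v_L=(2^{L+1}-b)u_0+bv_0$, where $b$ runs once through the odd numbers in $(0,2^{L+1})$. Indeed, putting one more step in front replaces $b$ by $b$ or by $2^{L+2}-b$. Let $\mu_L=4^{-L}\sum_bb^p$. The middle step returns to a multiple of $(0,1)$. Conditioning on its first occurrence, we get
\[
\beta_N=\mu_N+\frac12\sum_{L<N}\mu_L\beta_{N-L-1}.
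\]
With $M(z)=\sum_L\mu_Lz^L$, this means $\sum_N\beta_Nz^N=M(z)\sum_{k\ge0}(zM(z)/2)^k$. For $z>0$ it follows that $\lambda_2(p)z<1$ if and only if $zM(z)<2$. Now take $z=2^{2-(\alpha+2)p}$.
\end{proof}

\begin{lem}\label{three}
We have $\lambda_3>2$.
\end{lem}

\begin{proof}
Define the type of $X=q_0+q_1z+q_2z^2$ as
\[
(u,v,w)=(|q_1|,|q_0-q_2|,|q_0+q_2|).
\]
Replacing $X$ by $-X$ or by $z^2X(1/z)$ changes neither its type nor the pair of types of its children. Replacing it by $X(-z)$ only interchanges the equally likely cases $\nu_N=\nu$ and $\nu_N=3-\nu$. So we may suppose that $q_1$, $q_0-q_2$ and $q_0+q_2$ are nonnegative.

For $\nu_N=0$ the children have the coefficients
\[
(q_0,\ 3q_0+3q_1+q_2,\ q_1+3q_2),\qquad(3q_0+q_1,\ q_0+3q_1+3q_2,\ q_2).
\]
For $\nu_N=1$ they are $(1-z)(q_0+(q_1+q_2)z)$ and $(1-z)(q_0+q_1+q_2z)$. Up to sign, the other two cases follow by changing $q_1$ to $-q_1$. Hence for $\nu_N=0,1,2,3$ the children have the types
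\begin{align*}
\tau_0^\pm&=(|3u+2w\pm v|,\ |u+w\mp2v|,\ |u+2w\mp v|),\\
\tau_1^\pm&=(|u\pm v|,\ u+w,\ |u\pm v|),\\
\tau_2^\pm&=(|u\pm v|,\ |u-w|,\ |u\pm v|),\\
\tau_3^\pm&=(|3u-2w\pm v|,\ |u-w\mp2v|,\ |u-2w\mp v|).
\end{align*}
Consider the following functions on parts of $[0,\infty)^3$:
\begin{gather*}
V_1(u,v,w)=3188u+1799v+299w,\qquad V_2(u,v,u)=3500u+1814v,\\
V_3(t,0,t)=3564t,\qquad V_4(t,2t,t)=7447t,\qquad V_5(7t,2t,t)=26950t.
\end{gather*}
At each point let $V$ be the largest of those $V_i$ that are defined there. We claim that $\tau_\nu\in\{\tau_\nu^+,\tau_\nu^-\}$ can be chosen so that
\begin{equation}\label{gain}
\Sigma:=V(\tau_0)+3V(\tau_1)+3V(\tau_2)+V(\tau_3)\ge16(1+10^{-5})V(u,v,w).
\end{equation}
We distinguish cases according to the function that attains $V(u,v,w)$. In the last three cases we take $t=1$, by homogeneity.

\textbf{Case $V_1$.} Choose $\tau_0^-,\tau_1^+,\tau_2^+,\tau_3^+$. Coordinatewise,
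\[
\tau_0+\tau_3\ge(6u,\,4v+2w,\,2v+4w),\qquad\tau_1+\tau_2\ge(2u+2v,\,2u,\,2u+2v).
\]
Using $V_1,V_2,V_2,V_1$ on $\tau_0,\dots,\tau_3$, we get
\[
\Sigma\ge51012u+28794v+4794w,
\]
while $16V_1=51008u+28784v+4784w$.

\textbf{Case $V_2$.} Here $w=u$, and the same signs give
\begin{gather*}
\tau_0=(|5u-v|,2u+2v,3u+v),\qquad\tau_1=(u+v,2u,u+v),\\
\tau_2=(u+v,0,u+v),\qquad\tau_3=(u+v,2v,u+v).
\end{gather*}
Using $V_1,V_2,V_3,V_2$, we get $\Sigma\ge56011u+29029v$, while $16V_2=56000u+29024v$.

\textbf{Case $V_3$.} The types are $(5,2,3)$, $(1,2,1)$, $(1,0,1)$, $(1,0,1)$. So
\[
\Sigma\ge20435+3\cdot7447+4\cdot3564=57032,\qquad16V_3=57024.
\]

\textbf{Case $V_4$.} The plus signs give $(7,2,1)$, $(3,2,3)$, $(3,0,3)$, $(3,4,3)$. So
\[
\Sigma\ge26950+3\cdot14128+3\cdot10692+17756=119166,\qquad16V_4=119152.
\]

\textbf{Case $V_5$.} The types $\tau_0^-,\tau_1^+,\tau_2^+,\tau_3^-$ are $(21,12,11)$, $(9,8,9)$, $(9,6,9)$, $(17,10,7)$. So
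\[
\Sigma\ge91825+3\cdot46012+3\cdot42384+74279=431292,\qquad16V_5=431200.
\]

This proves \eqref{gain}. Start from $X_0=1$ and always pass to the chosen child. This gives an $\mathcal A_N$-measurable component $X_N$ of $F_N$. The variable $\nu_N$ is independent of $\mathcal A_N$ and has the distribution $(\frac18,\frac38,\frac38,\frac18)$. By \eqref{gain}, the mean of $V$ at the type of $X_N$ is at least $c(2+2\cdot10^{-5})^N$. This value of $V$ is at most $C\|X_N\|\le CG_N$, and the lemma follows.
\end{proof}

\begin{lem}\label{large}
Let $\kappa=(1+\sqrt3)/2$. With an absolute constant $c_0>0$,
\[
\lambda_d\le\lambda_{d+1},\qquad \tfrac32\le\lambda_d<2^{d-1},\qquad\tfrac12\kappa^d\le\lambda_d\le\tfrac12\kappa^d(1+e^{-c_0d}).
\]
\end{lem}

\begin{proof}
Integrating the $(d+1)$-dimensional polynomial $F_N$ in $x^{d+1}$ gives the $d$-dimensional one. So $\lambda_d$ is nondecreasing, and $\lambda_d\ge\lambda_2=3/2$. By independence of the digits,
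\[
\int_{I^d}|F_N(e^{i\theta})|\,dx=\prod_{j<N}(1+|\sin2^j\theta|)^{d/2}.
\]
At $\theta=2\pi/3$ this equals $\kappa^{dN}$, because $\kappa^2=1+\sqrt3/2$. Since $|F_N(e^{i\theta})|\le d2^NG_N$, we get $\lambda_d\ge\kappa^d/2$.

The $\pi$-periodic function $h(\theta)=\frac{\sqrt3}2-\frac13(2|\sin\theta|+|\sin2\theta|)$ is nonnegative and vanishes only where $|\cos\theta|=1/2$. Moreover,
\[
\sum_{j<N}\Bigl(|\sin2^j\theta|-\frac{\sqrt3}2\Bigr)\le\frac13-\sum_{j<N}h(2^j\theta).
\]
Put $g=\exp(-dh/(2\kappa^2))$. Use $1+t\le\kappa^2\exp((t-\sqrt3/2)/\kappa^2)$ and $G_N\le\frac1{2\pi}\int_{-\pi}^{\pi}|F_N(e^{i\theta})|\,d\theta$ to obtain
\[
\int_{I^d}G_N\le C\kappa^{dN}\int_0^\pi\prod_{j<N}g(2^j\theta)\,d\theta .
\]
The functions $h(\theta)$ and $h(\theta+\pi/2)$ have no common zero. Hence $g(\theta)+g(\theta+\pi/2)\le1+e^{-c_0d}$. For every $\pi$-periodic $H\ge0$ it follows that
\[
\int_0^\pi g(\theta)H(2\theta)\,d\theta\le\frac{1+e^{-c_0d}}2\int_0^\pi H(\theta)\,d\theta .
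\]
Iteration gives the upper bound for $\lambda_d$. In particular $\lambda_d\le\kappa^d<2^{d/2}\le2^{d-1}$.
\end{proof}

We now come to the kernels. Since $\sum_lA_l^\alpha z^l=(1-z)^{-\alpha-1}$, we have $\sigma_1^\alpha f=0$ and
\begin{equation}\label{gen}
A_{n-1}^\alpha\,\sigma_n^\alpha f=[z^{n-2}]\,(1-z)^{-\alpha-1}\sum_{j\ge0}z^jP_jf\qquad(n\ge2).
\end{equation}
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\chi_0=\chi$ and $\chi_s(t)=\chi(2^{-s}t)-\chi(2^{1-s}t)$ for $s\ge1$. Let $\rho_s(l)=\chi_s(l)A_l^\alpha$ for $l\ge0$ and $\rho_s(l)=0$ for $l<0$. The polynomial $R_s(z)=\sum_l\rho_s(l)z^l$ has degree less than $2^{s+1}$. The backward differences satisfy $\Delta^kA_l^\alpha=A_l^{\alpha-k}=O((l+1)^{\alpha-k})$, so the Leibniz rule gives
\begin{equation}\label{diff}
|\Delta^k\rho_s|\le C_k2^{s(\alpha-k)}\qquad(k\in\mathbb N).
\end{equation}
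For $n\ge2$ define $N=N(n)$ by $2^{N-1}<n\le2^N$. Then \eqref{gen} reads
\[
\sigma_n^\alpha f=\sum_{s=0}^Nf*K_{n,s},\qquad K_{n,s}=\frac1{A_{n-1}^\alpha}[z^{n-2}]\,R_sF_N .
\]
Each $K_{n,s}$ is $\mathcal A_N$-measurable. Consequently, if $b$ has integral zero and is supported in a cube of rank $a$, then
\begin{equation}\label{zero}
b*K_{n,s}=0\qquad\text{for }N(n)\le a.
\end{equation}

\begin{lem}\label{kernel}
Fix $\alpha>0$ and $0<p\le1$. There are $\mathcal A_s$-measurable functions $\Psi_s\ge0$ such that
\begin{align}
|K_{n,s}|&\le C2^{-\alpha(N-s)}\Psi_sG_{s,N}&&(s\le N=N(n)),\label{k1}\\
\int_{I^d}\Psi_s^q&\le C2^{sd(q-1)}&&(p\le q\le1),\label{k2}\\
E_a\Psi_s&\le C2^{a-s}\Psi_a\quad\text{on }I^d\setminus I_a^d&&(s\ge a).\label{k3}
\end{align}
\end{lem}

\begin{proof}
With $\mu=2+d/p$, put
\[
\Phi_l=2^{ld}\prod_{j<l}2^{(j+1-l)\nu_j},\qquad\Psi_s=\sum_{l=0}^s2^{-\mu(s-l)}\Phi_l .
\]
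By \eqref{up}, $|K_{n,s}|\le C2^{-\alpha N}\|R_sF_s\|G_{s,N}$. By \eqref{diff},
\[
|R_s(e^{i\theta})|\le C_k2^{s(\alpha+1)}(1+2^s|\theta|)^{-k}\qquad(|\theta|\le\pi).
\]
If $l\le s$ and $|\theta|\le\pi2^{-l}$, then $|1-e^{i2^j\theta}|\le2\cdot2^{j+1-l}$, and therefore $|F_s(e^{i\theta})|\le2^{d(s-l)}\Phi_l$. Split $[-\pi,\pi]$ into the sets $\pi2^{-l-1}<|\theta|\le\pi2^{-l}$, $l<s$, and $|\theta|\le\pi2^{-s}$. For a fixed $k\ge\mu+d+1$ we obtain
\[
\|R_sF_s\|\le\frac1{2\pi}\int_{-\pi}^\pi|R_sF_s(e^{i\theta})|\,d\theta
\le C2^{s\alpha}\sum_{l\le s}2^{(s-l)(d+1-k)}\Phi_l\le C2^{s\alpha}\Psi_s .
\]
This is \eqref{k1}. Next,
\[
\int\Phi_l^q=2^{ld(q-1)}\prod_{j<l}\bigl(1+2^{q(j+1-l)}\bigr)^d\le C2^{ld(q-1)},
\]
which gives \eqref{k2} because $\mu q>d$. Finally, outside $I_a^d$ we have $\nu_j\ge1$ for some $j<a$. Hence there, for $l\ge a$,
\[
E_a\Phi_l\le C2^{ad}\prod_{j<a}2^{(j+1-l)\nu_j}\le C2^{a-l}\Phi_a .
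\]
The terms of $\Psi_s$ with $l\le a$ add up to $2^{-\mu(s-a)}\Psi_a$. Since $\mu\ge2$ and $\Phi_a\le\Psi_a$, \eqref{k3} follows.
\end{proof}

Outside the proof of Theorem \ref{T3} we use this lemma with $p=1$. Put
\[
Z_{s,N}=\lambda_d^{-(N-s)}G_{s,N},\qquad Z_N=Z_{0,N}.
\]
Lemma \ref{main}, \eqref{k2}, \eqref{k3} and independence give
\begin{equation}\label{hor}
\int_{I^d}\Psi_sZ_{s,N}\le C,\qquad\int_{I^d\setminus I_a^d}\Psi_sZ_{s,N}\le C\min(1,2^{a-s}).
\end{equation}
For $m\in\mathbb N$ let
\[
T_mf=\sup_{n\ge2,\ N(n)\ge m}|f*K_{n,N(n)-m}|,
\]
so that $\sigma_*^\alpha f\le\sum_mT_mf$.

\begin{lem}\label{layers}
Let $\alpha>0$ and $\delta=2^{\alpha_d-\alpha}$. Then
\[
\|T_mf\|_\infty\le C\delta^m\|f\|_\infty,\qquad\|T_mf\|_2\le C2^{-\alpha m}\|f\|_2 .
\]
If $b$ has integral zero and is supported in a dyadic cube $Q$, then
\[
\int_{I^d\setminus Q}T_mb\le C(m+1)\delta^m\|b\|_1 .
\]
The operator $T_m$ is of weak type $(L^1,L^1)$ with constant $C(m+1)\delta^m$.
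\end{lem}

\begin{proof}
The $L^\infty$ bound follows from \eqref{k1} and \eqref{hor}. Let $Q$ have rank $a$. By \eqref{zero}, \eqref{k1} and \eqref{hor}, the integral of $T_mb$ outside $Q$ is at most
\[
C\delta^m\|b\|_1\sum_{s>a-m}\min(1,2^{a-s})\le C(m+1)\delta^m\|b\|_1 .
\]
These two bounds imply the weak type estimate by the Calder\'on-Zygmund decomposition (see \cite{sws}). For $m\le2$, interpolation gives the $L^2$ bound.

Now fix $N\ge m\ge3$ and put $s=N-m$. Let
\[
f_N=\sum_{2^{N-2}\le j<2^N}P_jf,\qquad g_n=\sum_j\rho_s(n-2-j)P_jf_N\quad(n\in\mathbb Z).
\]
If $N(n)=N$, then $f*K_{n,s}=g_n/A_{n-1}^\alpha$, because $\rho_s$ vanishes outside $[0,2^{N-2})$. Only finitely many $g_n$ are nonzero, so
\[
\sup_n|g_n|^2\le2\Bigl(\sum_n|g_n|^2\Bigr)^{1/2}\Bigl(\sum_n|g_n-g_{n-1}|^2\Bigr)^{1/2}.
\]
The orthogonality of the $P_j$ and \eqref{diff} give
\[
\int\sup_n|g_n|^2\le2\|\rho_s\|_{\ell^2}\|\Delta\rho_s\|_{\ell^2}\|f_N\|_2^2\le C2^{2s\alpha}\|f_N\|_2^2 .
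\]
Multiply by $2^{-2\alpha N}$, sum over $N$, and use $\sum_N\|f_N\|_2^2\le2\|f\|_2^2$.
\end{proof}

\begin{cor}\label{weak}
If $\alpha>\alpha_d$, then $\sigma_*^\alpha$ is of weak type $(L^1,L^1)$ and is bounded on $L^p$ for $1<p\le\infty$. If $1<p\le2$ and $\alpha>(2/p-1)\alpha_d$, then $\sigma_*^\alpha$ is bounded on $L^p$.
\end{cor}

\begin{proof}
If $\alpha>\alpha_d$, then $\delta<1$. Summing the estimates of Lemma \ref{layers} shows that $\sigma_*^\alpha$ is bounded on $L^\infty$ and quasi-local. This implies the weak type, and interpolation gives the $L^p$ bounds. For $1<p\le2$, the Marcinkiewicz theorem bounds the norm of $T_m$ on $L^p$ by $C(m+1)2^{m((2/p-1)\alpha_d-\alpha)}$, which is summable under the stated condition.
\end{proof}

At the critical index $\delta=1$, and the $L^1$ estimates for the $T_m$ cannot be summed. We use Lemma \ref{main} and Doob's inequality instead.

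\begin{lem}\label{endpoint}
Let $\alpha=\alpha_d$ and $\varphi(t)=t\log(2+t)$. Then for all $t>0$,
\[
\mes\{\sigma_*^\alpha f>3t\}\le C\int_{I^d}\varphi(|f|/t).
\]
\end{lem}

\begin{proof}
We may suppose $t=1$ and $\|f\|_1\le1$. Let $Q$ run over the maximal dyadic cubes on which the mean of $|f|$ exceeds $1$. Let $a(Q)$ be the rank of $Q$ and $\Omega=\bigcup Q$, so that $\mes\Omega\le\|f\|_1$. For $k\ge1$ put
\[
f^k=f\,1_{\{2^{k-1}<|f|\le2^k\}},\qquad b_Q^k=\Bigl(f^k-\frac1{\mes Q}\int_Qf^k\Bigr)1_Q,\qquad b^k=\sum_Qb_Q^k .
\]
The function $g=f-\sum_kb^k$ satisfies $|g|\le1+2^d$ and $\|g\|_1\le\|f\|_1$. Also $\|b^k\|_2^2\le\|f^k\|_2^2\le2^k\|f\|_1$. Recall that $\alpha>0$, and set
\[
m_k=\lceil k/\alpha\rceil,\qquad W=\sigma_*^\alpha g+\sum_k\sum_{m>m_k}T_mb^k .
\]
By Lemma \ref{layers}, $\|W\|_2\le C(1+\sum_k2^{-k}2^{k/2})\|f\|_1^{1/2}$. Thus $\mes\{W>1\}\le C\|f\|_1$.

Fix $B$, and let $x\notin\Omega$ and $N=N(n)\le B$. The part of $\sigma_n^\alpha f(x)$ not covered by $W$ consists of the terms $b_Q^k*K_{n,s}(x)$ with $N-m_k\le s\le N$. By \eqref{zero}, only $a(Q)<N$ matters, and then $s>a(Q)-m_k$. Put
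\[
\Gamma_{a,s}=1_{I^d\setminus I_a^d}\,\Psi_sZ_{s,B}.
\]
Lemma \ref{main} gives $Z_{s,N}\le CE_NZ_{s,B}$, and the first two factors of $\Gamma_{a(Q),s}$ are $\mathcal A_N$-measurable. Since $x\notin Q$ and $E_N$ commutes with convolutions, \eqref{k1} yields
\[
|b_Q^k*K_{n,s}(x)|\le CE_N\bigl(|b_Q^k|*\Gamma_{a(Q),s}\bigr)(x).
\]
Consequently $|\sigma_n^\alpha f(x)|\le W(x)+CE_NH(x)$, where
\[
H=\sum_k\sum_Q\ \sum_{\substack{0\le s\le B\\ s>a(Q)-m_k}}|b_Q^k|*\Gamma_{a(Q),s}
\]
does not depend on $n$. By \eqref{hor},
\[
\|H\|_1\le C\sum_k(m_k+1)\|f^k\|_1\le C\int\varphi(|f|).
\]
Apply Doob's weak type inequality to $\sup_NE_NH$. This proves the required estimate for the supremum over $n\le2^B$, uniformly in $B$. Let $B\to\infty$.
\end{proof}

For the negative results we need two more lemmas. The first is a converse to \eqref{k1}. Let $\phi_B=2^{dB}1_{I_B^d}$ and $\tilde\phi_B(x)=r_B(x^1)\phi_B(x)$.

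\begin{lem}\label{lower}
Let $\alpha>0$, $s\le N\le B$ and $x\in I_s^d$. Then
\[
\sigma_*^\alpha\phi_B(x)\ge c\,2^{ds}2^{-\alpha(N-s)}G_{s,N}(x).
\]
For $N=B$ the same holds with $\tilde\phi_B$ in place of $\phi_B$.
\end{lem}

\begin{proof}
The series $\sum_jz^jP_jf(x)$ equals $F_B$ for $f=\phi_B$ and $\pm z^{2^B}F_B$ for $f=\tilde\phi_B$. Write $\alpha+1=r-1+\beta$ with an integer $r$ and $0\le\beta<1$. In both cases of the lemma, \eqref{gen} gives
\begin{equation}\label{coef}
\bigl|[z^n](1-z)^{-\alpha-1}F_B\bigr|\le C2^{\alpha N}\sigma_*^\alpha f(x)\qquad(n<(d+r)2^N).
\end{equation}
Let $U(z)=1+z+\dots+z^{2^s-1}$. We claim that
\begin{equation}\label{frac}
\|(1-z)^{\alpha+1}U^r\|_{\ell^1}\le C2^{s(1-\beta)}=C2^{s(r-\alpha-1)}.
\end{equation}
The series in question is $(1-z^{2^s})^{r-1}(1-z)^\beta U$, so this is clear for $\beta=0$. For $\beta>0$ we have $(1-z)^\beta=\sum_{l\ge1}c_l(1-z^l)$ with $0<c_l\le Cl^{-1-\beta}$. Since $\|(1-z^l)U\|_{\ell^1}=2\min(l,2^s)$, summation over $l$ proves \eqref{frac}.

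Together, \eqref{coef} and \eqref{frac} bound the first $(d+r)2^N$ coefficients of $U^rF_B=U^rF_N\cdot F_{N,B}(z^{2^N})$. By \eqref{down},
\[
\|U^rF_N\|\le C2^{s(r-1)}2^{\alpha(N-s)}\sigma_*^\alpha f(x).
\]
For $x\in I_s^d$ we have $F_s=U^d$, so $U^rF_N=U^L(z)F_{s,N}(z^{2^s})$ with $L=d+r$. It remains to show that every polynomial $Y$ satisfies
\begin{equation}\label{spline}
\|U^L(z)Y(z^{2^s})\|\ge c\,2^{s(L-1)}\|Y\|.
\end{equation}

Let $M$ be the cardinal B-spline of order $L$, that is, the $L$-fold convolution of $1_{[0,1)}$ on $\mathbb R$. Its integer translates are nonnegative and add up to $1$. The $L$ translates that do not vanish on $(0,1)$ are linearly independent there (see \cite{deb}). Hence
\[
c\sup_j|y_j|\le\Bigl\|\sum_jy_jM(\cdot-j)\Bigr\|_\infty\le\sup_j|y_j| .
\]
Convolving $L$ copies of the identity $1_{[0,1)}(t)=\sum_{0\le l<2^s}1_{[0,1)}(2^st-l)$, we find
\[
\sum_j([z^j]Y)\,M(t-j)=2^{-s(L-1)}\sum_n\bigl([z^n]U^L(z)Y(z^{2^s})\bigr)M(2^st-n).
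\]
Comparing supremum norms gives \eqref{spline}.
\end{proof}

The second lemma says that Doob's inequality is sharp for $(Z_N)$.

\begin{lem}\label{tail}
There is an $\eta\in(0,1]$ such that for all large $B$ and $1\le t\le2^{\eta B}$,
\[
\mes\{x\in J_0:\max_{N\le B}Z_N(x)>t\}\ge c/t .
\]
\end{lem}

\begin{proof}
We first show that $Z_N\to0$ a.e. We have $Z_N\le CE_NZ_B$ for $N\le B$ and $\int Z_B\le C$. By Doob's inequality, $Z^*=\sup_NZ_N$ is finite a.e.

Fix $\varepsilon,K>0$. At $x=0$ the coefficients of $F_L$ add up to $2^{dL}$, so $G_L(0)\ge2^{(d-1)L}/d$. Apply Lemma \ref{sep} with $N=l+L$ and $\nu_l=\dots=\nu_{N-1}=0$. It shows that every cube of rank $s$ contains a cube of rank $N=s+d-1+L$ on which
\[
Z_N\ge c\,(2^{d-1}/\lambda_d)^LZ_s .
\]
Since $\lambda_d<2^{d-1}$, we can fix $L=L(\varepsilon,K)$ such that $E_s1_{\{Z^*>K\}}\ge2^{-d(d-1+L)}$ wherever $Z_s>\varepsilon$. By the martingale convergence theorem, almost every point with $\limsup_sZ_s>\varepsilon$ satisfies $Z^*>K$. As $K$ is arbitrary, these points form a null set. Thus $Z_N\to0$ a.e.

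The functions $Z_N^{1/2}$ are bounded in $L^2$, hence uniformly integrable, and so $\int Z_N^{1/2}\to0$. But $\int Z_N^{1/2}\asymp(\lambda_d(1/2)\lambda_d^{-1/2})^N$ by Lemma \ref{main}. Therefore $\int Z_N^{1/2}\le C2^{-\eta N}$ for some $\eta\in(0,1]$.

Let $\tau$ be the first $N$ with $Z_N>t$. Then $\tau\ge1$, and $Z_\tau\le Ct$ by \eqref{sub}. Apply Lemma \ref{main} with $s=1$ on $J_0$, and then on each set $J_0\cap\{\tau=s\}\in\mathcal A_s$, $s\le B$. This gives
\[
c\le\int_{J_0}Z_B\le Ct\mes(J_0\cap\{\tau\le B\})+t^{1/2}\int_{I^d}Z_B^{1/2}.
\]
The last term is at most $C2^{-\eta B/2}$, which is below $c/2$ for large $B$.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Lemmas \ref{two}, \ref{three} and \ref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\alpha>\alpha_d(p)$. Since $G_N$ is $\mathcal A_N$-measurable, $\|G_N\|_1\le2^{dN(1/p-1)}\|G_N\|_p$. Hence $\alpha_d\le\alpha_d(p)<\alpha$, and $\sigma_*^\alpha$ is bounded on $L^\infty$. By the atomic criterion of Weisz \cite{wbook}, it is then enough to prove
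\[
\int_{I^d\setminus Q}(\sigma_*^\alpha b)^p\le C
\]
whenever $b$ is supported in a dyadic cube $Q$, $\int b=0$ and $|b|\le(\mes Q)^{-1/p}$.

By translation, let $Q=I_a^d$. Then $|b*K_{n,s}|\le2^{ad(1/p-1)}E_a|K_{n,s}|$, and by \eqref{zero} only $N(n)>a$ matters. From \eqref{k1}, Lemma \ref{main} and $\lambda_d<2^\alpha$ we obtain
\[
\sigma_*^\alpha b\le C2^{ad(1/p-1)}\Bigl(\sum_{s\le a}2^{-\alpha(a-s)}\Psi_sG_{s,a}+\sum_{s>a}E_a\Psi_s\Bigr).
\]
Outside $Q$ the second sum is at most $C\Psi_a$ by \eqref{k3}, so the term $s=a$ of the first sum absorbs it. Now \eqref{k2}, Lemma \ref{main} and independence give
\[
\int_{I^d\setminus Q}(\sigma_*^\alpha b)^p\le C\sum_{s\le a}2^{-p(\alpha-\alpha_d(p))(a-s)}\le C .
\]

Conversely, $\|\tilde\phi_B\|_{H^p}^p=2^{dB(p-1)}$. For $s<B$, Lemma \ref{main} gives
\[
\int_{J_s}G_{s,B}^p=2^{-ds}\int_{J_0}G_{B-s}^p\ge c\,2^{-ds}\lambda_d(p)^{B-s}.
\]
Applying Lemma \ref{lower} on each of the disjoint sets $J_s$, we get
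\[
\|\sigma_*^\alpha\tilde\phi_B\|_p^p\ge c\,\|\tilde\phi_B\|_{H^p}^p\sum_{s<B}2^{p(\alpha_d(p)-\alpha)(B-s)} .
\]
If $\alpha\le\alpha_d(p)$, the sum is at least $B$, so the operator is unbounded. The reformulation for $d=2$ is part of Lemma \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For a Walsh polynomial $f$ we have $\sigma_n^\alpha f\to f$ by \eqref{gen}. These polynomials are dense in $L^1$ and in $L\log^+L$. So (a) follows from Corollary \ref{weak}, and (b) from Lemma \ref{endpoint}.

To prove (c), let $\alpha\le\alpha_d$, let $B$ be large and put $t=2^{\eta B/2}$. If $0\le s\le\eta B/(2d)$, then $1\le2^{-ds}t\le2^{\eta(B-s)}$. Lemma \ref{tail}, with the digits shifted by $s$ places, gives
\[
\mes\{x\in J_s:\max_{s\le N\le B}2^{ds}Z_{s,N}(x)>t\}\ge2^{-ds}\frac{c}{2^{-ds}t}=\frac ct .
\]
Sum over these $s$ and apply Lemma \ref{lower}. With a constant $c_1>0$, the set $\Omega_B=\{\sigma_*^\alpha\phi_B>c_1t\}$ satisfies
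\begin{equation}\label{log}
\mes\Omega_B\ge cB/t .
\end{equation}

Choose large integers $B_1<B_2<\cdots$ such that, with $t_j=2^{\eta B_j/2}$,
\[
t_j\ge B_j,\qquad\frac{j\,\psi(2^{dB_j+1})}{B_j}\le2^{-j},\qquad2^{B_j}\ge\sum_{i<j}2^{dB_i}.
\]
Put $M_j=\lceil t_j/B_j\rceil\le2t_j/B_j$. By \eqref{log}, $\sum_jM_j\mes\Omega_{B_j}=\infty$. Take independent uniformly distributed points $y_{j,i}\in I^d$, $1\le i\le M_j$. By the Borel-Cantelli lemma and Fubini's theorem, we can fix them so that almost every $x$ lies in infinitely many of the sets $\Omega_{B_j}+y_{j,i}$. With independent random signs $\varepsilon_{j,i}$ define
\[
f=\sum_{j\ge1}\frac j{t_j}\sum_{i=1}^{M_j}\varepsilon_{j,i}\,\phi_{B_j}(\cdot+y_{j,i}),\qquad
g_j=\frac j{t_j}\sum_{i=1}^{M_j}\phi_{B_j}(\cdot+y_{j,i}).
\]
We have $\|g_j\|_1\le2j/B_j$, so the series for $f$ converges in $L^1$. The nonzero values of $g_j$ lie in $[2^{B_j},2^{dB_j}]$, and $\mes\{g_j\ne0\}\le2^{-B_j}$. Hence for almost every $x$ only finitely many $g_j(x)$ are nonzero. If $j$ is the last such index, then $|f(x)|\le2g_j(x)$. For every choice of signs it follows that
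\[
\int|f|\psi(|f|)\le2\sum_j\|g_j\|_1\,\psi(2^{dB_j+1})<\infty .
\]

Let $x\in\Omega_{B_j}+y_{j,i}$. There is an $n$ for which the coefficient of $\varepsilon_{j,i}$ in $\sigma_n^\alpha f(x)$ has modulus greater than $c_1j$. Whatever the other signs are, at least one value of $\varepsilon_{j,i}$ gives $|\sigma_n^\alpha f(x)|>c_1j$. So $\sigma_*^\alpha f(x)>c_1j$ with probability at least $1/2$. For almost every $x$ this holds for infinitely many $j$, and then $\sigma_*^\alpha f(x)=\infty$ with probability at least $1/2$.

Changing finitely many signs changes $f$ by a Walsh polynomial, whose means are bounded. Thus $\sigma_*^\alpha f(x)=\infty$ is a tail event, and its probability is $1$. By Fubini's theorem, some choice of signs gives $\sigma_*^\alpha f=\infty$ a.e. This proves (c).
\end{proof}

\end{document}
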